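\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\ZZ{\mathbb{Z}}
\def\ii{\mathbf{i}}
\def\jj{\mathbf{j}}
\def\nn{\mathbf{n}}
\def\BB{\mathcal{B}}
\def\sP{\#\mathsf{P}}
\def\wt{\widetilde}

\begin{document}

\title[A local-to-global Littlewood-Richardson rule]
{A local-to-global Littlewood-Richardson rule for Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a subtraction-free formula that expresses every equivariant
Littlewood-Richardson coefficient of a Kac-Moody group through those of a group
whose Cartan matrix has no pair of entries $a_{ij},a_{ji}\le -2$. In
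particular, the search for a positive rule for all symmetric Cartan matrices
reduces to the case of off-diagonal entries $0$ and $-1$. The formula yields a
counting rule whose complexity depends on a local parameter of the Cartan
matrix instead of the rank. For symmetric matrices it shows that the
coefficients are in $\sP$, uniformly in the matrix, as soon as the
$2$-spherical parabolic subgroups of the Weyl group have bounded rank. The
groups covered by the positive formula of Berenstein and Richmond are those
where this rank is one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to give a positive rule for the Schubert calculus of a
large class of Kac-Moody groups $G$ whose Weyl groups $W$ have braid relations.
Let $A=(a_{ij})_{i,j\in I}$ be the Cartan matrix of $G$, and let $\sigma_w$,
$w\in W$, be the Schubert basis of $H_T^*(G/B)$. The equivariant
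Littlewood-Richardson coefficients are defined by
\[
\sigma_u\sigma_v=\sum_{w\in W}p_{u,v}^w\,\sigma_w .
\]
Each $p_{u,v}^w$ is a polynomial of degree $\ell(u)+\ell(v)-\ell(w)$ in the
simple roots $\alpha_i$. Those of degree zero are the structure constants of
$H^*(G/B)$. By Graham's theorem \cite{Gr} (see also \cite[Section 11.4]{Ku}),
all coefficients of $p_{u,v}^w$ are nonnegative integers, and one would like to
know what they count. Following \cite{Pa}, we make this precise by asking for
membership in $\sP$: the objects counted should have polynomial size and be
recognizable in polynomial time.

The formulas of Duan \cite{Du}, Willems \cite{Wi}, and Berenstein and Richmond
\cite{BR} are uniform in $A$, but they have signs. It is shown in \cite{BR}
that the last of them is positive when $a_{ij}a_{ji}\ge4$ for all $i,j$, that
is, when $W$ has no braid relations. A single pair $a_{ij}=a_{ji}=-1$ can
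destroy this property. In finite type $A$, nonnegative formulas were recently
found by Spink and Tewari \cite{ST} and by Lam \cite{La}, and Hodges and Yin
\cite{HY} proved that the non-equivariant coefficients are in $\sP$.

We show that the pairs with $a_{ij},a_{ji}\le-2$ can always be removed from the
problem without introducing signs, whatever the rest of the matrix is (Theorem
\ref{th:formula}). We deduce a counting rule for every $G$. It can be checked
in polynomial time when a local parameter $r(A)$ is bounded (Theorem
\ref{th:counting}). The rank, the size of the entries and the number of braid
relations are unrestricted.

\begin{remark}
This falls short of a $\sP$ rule for all Kac-Moody groups. For an irreducible
matrix of finite type, $r(A)$ is the rank. So we obtain nothing new for the
classical groups, and our theorem neither contains nor uses that of \cite{HY}.
The reduction itself is combinatorial, but the local terms that remain are
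nonnegative because of Graham's theorem.
\end{remark}

\begin{remark}
Replacing the repeated letters of a word by independent letters is the folding
principle of \cite{BR}. Geometrically it goes back to the Bott towers of
\cite{GK}. Unfolding all letters produces signs. Here we unfold only partially,
so that the result is again a Kac-Moody Schubert problem. The signs that remain
are absorbed by a positivity property of the shifted divisor classes
$2\sigma_{s_i}-\alpha_i$ (Proposition \ref{pr:eta}).
\end{remark}

\section{Definitions and main results}

Throughout, $A$ is a generalized Cartan matrix, not necessarily symmetrizable,
and $s_i(\alpha_j)=\alpha_j-a_{ij}\alpha_i$. We write $R(u)$ for the set of
reduced words of $u$, and $[m]=\{1,\dots,m\}$. Fix $w\in W$ and
$\ii=(i_1,\dots,i_m)\in R(w)$. For $K\subset[m]$, let $\ii_K$ be the
corresponding subword and $w_K\in W$ its product.

\begin{definition}
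A pair of distinct indices $i,j\in I$ is \emph{thick} if
$a_{ij},a_{ji}\le-2$, and \emph{thin} if $a_{ij}=-1$ or $a_{ji}=-1$. The
\emph{blocks} of $A$ are the connected components of the graph on $I$ formed by
the thin pairs. The \emph{local rank} $r(A)$ is the largest size of a subset of
a block that contains no thick pair.
\end{definition}

If $A$ is symmetric, then $i,j$ is thick exactly when $s_is_j$ has infinite
order. In that case $r(A)$ is at most the largest rank of a $2$-spherical
standard parabolic subgroup, that is, one in which every $s_is_j$ has finite
order.

\begin{definition}
Two positions $k\le l$ of $\ii$ are equivalent if $i_k=i_l$ and no letter
between them forms a thick pair with $i_k$. The equivalence classes are the
\emph{runs} of $\ii$. A run $c$ has a \emph{letter} $i(c)$ and a \emph{span}
$[\min c,\max c]$. Two runs \emph{overlap} if their spans meet. We write $c<d$
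if $\max c<\min d$.
\end{definition}

If two distinct runs overlap, then a position of one lies strictly inside the
span of the other. Hence their letters are distinct and do not form a thick
pair. Define a generalized Cartan matrix $\wt A$, indexed by the runs, by
\[
\wt a_{cd}=\begin{cases}a_{i(c),i(d)}&\text{if $c$ and $d$ overlap,}\\
0&\text{otherwise.}\end{cases}
\]
It has no thick pairs. Denote its Weyl group by $\wt W$, its simple reflections
by $\wt s_c$, its simple roots by $t_c$, and its Littlewood-Richardson
coefficients by $\wt p_{x,y}^{\,z}\in\ZZ_{\ge0}[t]$. Replacing each position by
its run turns $\ii$ into a word $\wt\ii$. Let $\wt w_K\in\wt W$ be the product
of $\wt\ii_K$, and put
\[
\wt w=\wt w_{[m]},\qquad
L(u)=\{\wt w_K:\ \ii_K\in R(u)\}\quad(u\in W).
\]
The word $\wt\ii$ is reduced, by Lemma \ref{le:subwords}.

We next define the weights in our formula. Take the free $\ZZ[\alpha,t]$-module
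with basis $X_y$, $y\in\wt W$. The Schubert divisor
$\sigma_c=\sigma_{\wt s_c}$ acts on it by the transpose of the equivariant
Chevalley formula \cite{KK,Ku}. If $(j_1,\dots,j_h)\in R(y)$, then
\begin{equation}\label{eq:chevalley}
X_y\sigma_c=\sigma_c(y)X_y+\sum_k m_k X_{y_k},\qquad
\sigma_c(y)=\sum_{k:\,j_k=c}\wt s_{j_1}\cdots\wt s_{j_{k-1}}(t_c).
\end{equation}
The first sum is over the positions $k$ whose deletion leaves a reduced word,
and $y_k$ is the product of that word. The integer $m_k\ge0$ is the coefficient
of $t_c^\vee$ in the positive coroot
$\wt s_{j_h}\cdots\wt s_{j_{k+1}}(t_{j_k}^\vee)$. The operators $\sigma_c$
commute. For each run $d$ put
\[
\tau_d=\alpha_{i(d)}-\sum_{c<d}a_{i(c),i(d)}\,\sigma_c .
\]
If $d$ is the first run of its letter, put $T_d=\tau_d$. Otherwise let $d^-$ be
the preceding run of the same letter. Some position between $d^-$ and $d$
carries a letter that forms a thick pair with $i(d)$. Let $e$ be the run of the
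first such position. Then $d^-<e<d$, and we put
\[
T_d=\tau_d+\tau_e-t_e .
\]
For a vector $\nn=(n_d)$ of nonnegative integers, define
$N_\nn^z\in\ZZ[\alpha,t]$ by
\[
X_{\wt w}\prod_d T_d^{\,n_d}=\sum_{z\in\wt W}N_\nn^z\,X_z .
\]
We write $[t^\nn]$ for the coefficient of $\prod_d t_d^{n_d}$. Our first result
is the following formula.

\begin{theorem}\label{th:formula}
Let $A$ be any generalized Cartan matrix, let $u,v,w\in W$, and let
$\ii\in R(w)$.

(a) One has
\begin{equation}\label{eq:formula}
p_{u,v}^w=\sum_{x\in L(u),\,y\in L(v)}\ \sum_{z\in\wt W}\ \sum_{\nn}\
[t^\nn]\big(N_\nn^z\;\wt p_{x,y}^{\,z}\big),
\end{equation}
where $0\le n_d\le\ell(u)+\ell(v)$ for every run $d$.

(b) Each $N_\nn^z$ belongs to $\ZZ_{\ge0}[\alpha,t]$ and is computed by the
subtraction-free recursion of Section \ref{sect:positivity}.
\end{theorem}

The two parts are proved in Sections \ref{sect:BS} and \ref{sect:positivity}.

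Let $\mathsf{LR}$ be the following problem. The input is a matrix $A$ with
entries in binary, reduced words for $u,v,w$, and a monomial in the $\alpha_i$.
The output is the coefficient of that monomial in $p_{u,v}^w$.

\begin{theorem}\label{th:counting}
On an input of size $N$, the value of $\mathsf{LR}$ is the number of strings of
length $N^{O(1)}$ that pass a deterministic test running in time $N^{O(r(A))}$.
The implied constants are absolute. For each fixed $r\ge1$, the restriction of
$\mathsf{LR}$ to matrices with $r(A)\le r$ is in $\sP$, and it is
$\sP$-complete under Turing reductions.
\end{theorem}

The formula also transfers positive rules from one class of groups to another.
Call $A$ a \emph{graph product} of its blocks if any two indices in the same
block have the same thick partners.

\begin{theorem}\label{th:transfer}
(a) If $\mathsf{LR}$ is in $\sP$ for matrices without thick pairs, then it is
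in $\sP$ for all generalized Cartan matrices.

(b) If $\mathsf{LR}$ is in $\sP$ for matrices with off-diagonal entries in
$\{0,-1\}$, then it is in $\sP$ for all symmetric generalized Cartan matrices.

(c) Let $\mathcal C$ be a class of matrices closed under relabeling and under
taking principal submatrices. If $\mathsf{LR}$ is in $\sP$ on $\mathcal C$,
then it is in $\sP$ for all graph products with blocks in $\mathcal C$.
\end{theorem}

We prove Theorems \ref{th:counting} and \ref{th:transfer} in Section
\ref{sect:counting}.

\section{Bott-Samelson algebras and proof of Theorem \ref{th:formula}(a)}
\label{sect:BS}

We first recall the standard model for the coefficients; see \cite{Wi} and
\cite[Sections 2--4]{BR}. The Bott-Samelson algebra of $(A,\ii)$ is
\[
\BB=\ZZ[\alpha][x_1,\dots,x_m]\big/\big(x_l(x_l-\lambda_l),\ l\in[m]\big),
\qquad
\lambda_l=\alpha_{i_l}-\sum_{k<l}a_{i_k,i_l}x_k .
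\]
The monomials $x_K=\prod_{k\in K}x_k$ form a $\ZZ[\alpha]$-basis. Let $\int F$
denote the coefficient of $x_{[m]}$ in $F$. The assignment
\begin{equation}\label{eq:pullback}
\sigma_u\mapsto\sum_{K:\,\ii_K\in R(u)}x_K
\end{equation}
is an algebra homomorphism, and we use the same symbol for $\sigma_u$ and its
image. Since $\ii\in R(w)$, the functional $\int$ extracts the coefficient of
$\sigma_w$. In particular $p_{u,v}^w=\int\sigma_u\sigma_v$. We write $\wt\BB$,
$\wt\lambda_l$ and $\wt\int$ for the same objects attached to $(\wt A,\wt\ii)$.
In $\wt\BB$ we have $\sigma_c=\sum_{k\in c}x_k$.

In general $\wt s_c\mapsto s_{i(c)}$ does not define a homomorphism
$\wt W\to W$. It does behave like one on subwords of $\wt\ii$.

\begin{lemma}\label{le:subwords}
(a) If $\wt w_K=\wt w_M$, then $w_K=w_M$.

(b) One has $\ii_K\in R(u)$ if and only if $\wt\ii_K\in R(x)$ for some
$x\in L(u)$.
\end{lemma}

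\begin{proof}
Let $S_k$ be the set of runs whose span contains $k$, and let $S_k'$ be the set
of runs with $\min c\le k<\max c$. Then $S_k'\subset S_k\cap S_{k+1}$. The runs
in $S_k$ overlap pairwise, so the restriction of $\wt A$ to $S_k$ is a
principal submatrix of $A$. Hence $\wt s_c\mapsto s_{i(c)}$ defines a
homomorphism $\pi_k:\wt W_{S_k}\to W$.

Suppose that $\wt w_K=\wt w_M$, and put
\[
g_k=\wt w_{K\cap[k]}^{-1}\,\wt w_{M\cap[k]}
   =\wt w_{K\setminus[k]}\,\wt w_{M\setminus[k]}^{-1}.
\]
The first expression involves only runs with $\min c\le k$, and the second only
runs with $\max c>k$. The intersection of two standard parabolic subgroups is
generated by their common generators, so $g_k\in\wt W_{S'_k}$.

Let $c$ be the run of $k$, and let $\epsilon,\epsilon'\in\{0,1\}$ record
whether $k\in K$ and whether $k\in M$. Then
$g_k=\wt s_c^{\,\epsilon}g_{k-1}\wt s_c^{\,\epsilon'}$ in $\wt W_{S_k}$. Since
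$\pi_k$ and $\pi_{k-1}$ agree on $g_{k-1}$, induction gives
$\pi_k(g_k)=w_{K\cap[k]}^{-1}w_{M\cap[k]}$. As $g_m=1$, this proves (a).

Let $\ii_K\in R(u)$. If $\wt\ii_K$ were not reduced, a proper subword would
have the same product, by the deletion property. By (a) the same would hold for
$\ii_K$, a contradiction. So $\wt\ii_K$ is a reduced word of $\wt w_K\in L(u)$.
Conversely, let $\wt\ii_M$ be another reduced word of this $\wt w_K$. Then
$|M|=|K|=\ell(u)$, and $w_M=u$ by (a). This proves (b).
\end{proof}

Regard $\sigma_c$, $\tau_d$ and $T_d$ as linear forms in the polynomial ring
$P=\ZZ[\alpha,t,x]$. Let $\varphi:P\to\BB$ be the homomorphism that fixes all
$\alpha_i$ and $x_k$ and sends $t_d$ to $\tau_d$.

\begin{proposition}\label{pr:twist}
If $F\in P$ has degree at most $D$, then
\[
\int\varphi(F)=\sum_{0\le n_d\le D}[t^\nn]\ \wt\int F\prod_dT_d^{\,n_d},
\]
where $\wt\int$ is extended $\ZZ[\alpha]$-linearly.
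\end{proposition}

\begin{proof}
If $k<l$, then the run of $k$ either overlaps the run of $l$ or precedes it.
Therefore $\varphi(\wt\lambda_l)=\lambda_l$. Also $\varphi(T_d)=\tau_d$, and
the forms $t_d-T_d$ are obtained from the forms $t_d-\tau_d$ by a unitriangular
substitution. It follows that $\ker\varphi$ is generated by the polynomials
\[
q_{x_k}=x_k(x_k-\wt\lambda_k),\qquad q_{t_d}=t_d-T_d .
\]

Order the variables as $x_1,\dots,x_m$, and insert each $t_d$ immediately
before $x_{\min d}$. For every variable $\xi$ in this list, $q_\xi$ is monic in
$\xi$ and involves no later variable. Let $\rho_\xi:P\to P$ divide a polynomial
by $q_\xi$ as a polynomial in $\xi$, and return the coefficient of
$\xi^{\deg_\xi q_\xi-1}$ in the remainder. This operator commutes with
multiplication by any polynomial not involving $\xi$.

Let $\rho$ be the composition of all the $\rho_\xi$, with the last variable
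treated first. It kills every multiple of every $q_\xi$. It sends $x_{[m]}$ to
$1$ and all other $x_K$ to $0$. Hence $\rho(F)=\int\varphi(F)$. For the same
reason, $\rho_{x_1}\cdots\rho_{x_m}=\wt\int$.

Substitute $\rho_{t_d}=\sum_nT_d^{\,n}[t_d^n]$ into $\rho$. None of the
operators $\rho_{x_k}$ and $T_d^{\,n}[t_d^n]$ raises the degree, so only the
terms with $n\le D$ contribute. In each term, the factor $T_d^{\,n}$ involves
only variables earlier than $t_d$, so it can be moved to the far right. The
operator $[t_d^n]$ commutes with $\rho_{x_k}$ for $k<\min d$, because $q_{x_k}$
does not involve $t_d$. So it can be moved to the far left. This gives the
stated identity.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:formula}(a).}
Take $F=\sum_{x\in L(u),\,y\in L(v)}\sigma_x\sigma_y$, written as a polynomial
in the $x_k$ by \eqref{eq:pullback}. By Lemma \ref{le:subwords}(b),
$\varphi(F)=\sigma_u\sigma_v$.

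View $X_z$ as the functional on the equivariant cohomology ring of $\wt A$ that
extracts the coefficient of $\sigma_z$. Then \eqref{eq:chevalley} describes its
composition with multiplication by $\sigma_c$. Since $\wt\ii\in R(\wt w)$, the
functional $\wt\int$ restricts to $X_{\wt w}$. Hence
\[
\wt\int\sigma_x\sigma_y\prod_dT_d^{\,n_d}
=\sum_zN_\nn^z\,X_z(\sigma_x\sigma_y)
=\sum_zN_\nn^z\;\wt p_{x,y}^{\,z}.
\]
Now apply Proposition \ref{pr:twist}. \qed

\section{Positivity of the weights and proof of Theorem \ref{th:formula}(b)}
\label{sect:positivity}

For each run $c$ put $\eta_c=2\sigma_c-t_c$.

\begin{lemma}\label{le:T}
Each $T_d$ is a linear combination of the $\alpha_i$, $\sigma_c$ and $\eta_c$
with nonnegative integer coefficients.
\end{lemma}

\begin{proof}
If $d$ is the first run of its letter, no diagonal entry of $A$ occurs in
$\tau_d$, and the claim is clear. Otherwise let $d^-<e<d$ be as in the
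definition of $T_d$, and put $i=i(d)$, $j=i(e)$. Then
\[
T_d=\eta_e+\alpha_i+\alpha_j-\sum_{c<d}a_{i(c),i}\,\sigma_c
-\sum_{c\le e}a_{i(c),j}\,\sigma_c ,
\]
where $c\le e$ means $c<e$ or $c=e$. Note that $c\le e$ implies $c<d$.

Consider the coefficient of $\sigma_c$ for a run $c<d$. If $i(c)=i$, then
$c\le d^-<e$, and the coefficient is $-2-a_{ij}\ge0$. If $i(c)=j$, it is at
least $-a_{ji}-2\ge0$. For any other letter, only off-diagonal entries occur.
\end{proof}

The operator $\eta_c$ is not positive: if $c$ does not occur in $y$, then
$X_y\eta_c=-t_cX_y$. Moreover, applying one $\eta_c$ can delete the last
occurrence of another letter. The next result shows that the factors can
nevertheless be applied in an order that avoids all signs.

\begin{proposition}\label{pr:eta}
Let $y\in\wt W$, and let $g_c\ge0$ be integers such that $c$ occurs in $y$
whenever $g_c>0$. Then $X_y\prod_c\eta_c^{\,g_c}$ is a linear combination of
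the $X_z$ with coefficients in $\ZZ_{\ge0}[t]$.
\end{proposition}

\begin{proof}
Fix $\jj\in R(y)$. Call a letter $c$ \emph{pending} if $g_c>0$. Call it
\emph{critical} if it is pending and occurs exactly once in $\jj$. We use
induction on $\ell(y)$ plus the number of pending letters. If no letter is
pending, there is nothing to prove.

Let $c$ be the leftmost critical letter of $\jj$. If there is none, let $c$ be
the leftmost pending letter. Put
\[
g=g_c,\qquad E=\prod_{d\ne c}\eta_d^{\,g_d},\qquad
\theta=2\sigma_c(y)-t_c .
\]
The summands of $\sigma_c(y)$ in \eqref{eq:chevalley} are positive roots, and
the first of them contains $t_c$ with coefficient $1$. So both $\theta$ and
$\theta-t_c$ have nonnegative coefficients. Iterating \eqref{eq:chevalley} up
to the first deletion gives
\begin{equation}\label{eq:step}
X_y\eta_c^{\,g}E=\theta^gX_yE
+\sum_k2m_k\sum_{b=0}^{g-1}\theta^{g-1-b}X_{y_k}\eta_c^{\,b}E .
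\end{equation}
The induction hypothesis applies to the first term. Consider a position $k$
with $m_k\ne0$.

Case I: $j_k$ is not critical. Then every pending letter still occurs in $y_k$,
so the induction hypothesis applies to each $X_{y_k}\eta_c^{\,b}E$.

Case II: $j_k$ is critical. Then $c$ is critical too, by its choice. One has
$m_k=0$ at every position to the right of the last occurrence of $c$. Since $c$
is the leftmost critical letter, $k$ must be the position of $c$. Thus $c$ does
not occur in $y_k$, and $X_{y_k}\eta_c^{\,b}=(-t_c)^bX_{y_k}$. Pairing the
terms $b=2a$ and $b=2a+1$, we find that the inner sum in \eqref{eq:step} equals
\begin{equation}\label{eq:pairing}
\Big(\varepsilon\,t_c^{\,g-1}
+\sum_{0\le 2a\le g-2}t_c^{\,2a}\,\theta^{g-2-2a}(\theta-t_c)\Big)X_{y_k}E ,
\end{equation}
where $\varepsilon=1$ if $g$ is odd and $\varepsilon=0$ if $g$ is even. The
polynomial in parentheses has nonnegative coefficients. All other pending
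letters occur in $y_k$, so the induction hypothesis applies to $X_{y_k}E$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:formula}(b).}
By Lemma \ref{le:T}, the product $\prod_dT_d^{\,n_d}$ is a sum of monomials in
the commuting operators $\alpha_i$, $\sigma_c$, $\eta_c$. Every run occurs in
$\wt w$. To evaluate a monomial on $X_{\wt w}$, first apply all the factors
$\eta_c$, using \eqref{eq:step} and \eqref{eq:pairing}. Then apply the factors
$\sigma_c$, using \eqref{eq:chevalley}. Each step multiplies only by
nonnegative integers and by linear forms with nonnegative integer coefficients.
\qed

\begin{remark}
If nonnegative rational weights are allowed, every pair with
$a_{ij}a_{ji}\ge4$ may be declared thick. In the notation of Lemma \ref{le:T},
one takes
\[
T_d=\tau_d+\kappa(\tau_e-t_e),\qquad\kappa=-2/a_{ij}.
\]
The two inequalities in that lemma become $-2-\kappa a_{ij}\ge0$ and
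$-a_{ji}-2\kappa\ge0$, and the rest of the proof of Theorem \ref{th:formula} is
unchanged. The group $\wt W$ is then always $2$-spherical.
\end{remark}

\section{The counting rule and proof of Theorems \ref{th:counting} and
\ref{th:transfer}}\label{sect:counting}

The matrix $\wt A$ may have large connected components even when $r(A)=2$.
However, only a few letters of a component are in use at any one position. This
makes its coefficients easy to compute. (For a polynomial time algorithm under
a different boundedness hypothesis in type $A$, see \cite{PS}.)

We represent group elements by their matrices on the root lattice. For words of
length at most $m$ these matrices have polynomial bit size. Equality, descents
and reducedness can therefore be tested in polynomial time. We may assume that
$\ell(u),\ell(v)\le m$, since otherwise $p_{u,v}^w=0$.

\begin{proposition}\label{pr:local}
Let $Z\subset[m]$ with $\wt\ii_Z\in R(z)$, and let $x,y\in\wt W$ have length at
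most $m$. Any given coefficient $[t^{\mathbf b}]\,\wt p_{x,y}^{\,z}$ has
$N^{O(1)}$ bits and can be computed in time $N^{O(r(A))}$.
\end{proposition}

\begin{proof}
The Bott-Samelson algebra of $\wt\ii_Z$ is a tensor product over the connected
components of $\wt A$, and the coefficient factors accordingly. So we treat one
component and ignore all other runs. The letters of its runs lie in one block
of $A$. Hence the sets $S_k$ and $S_k'$ from the proof of Lemma
\ref{le:subwords} now have at most $r=r(A)$ elements. We evaluate the integral
of $\sigma_x\sigma_y$ from right to left.

\emph{Group elements.} Call $g\in\wt W$ a \emph{$k$-tail} of $x$ if $x=g'g$,
where
\begin{itemize}
\item $\ell(x)=\ell(g')+\ell(g)$;
\item $g'$ involves only runs with $\min c\le k$;
\item $g$ involves only runs with $\max c>k$.
\end{itemize}
We claim that there are at most $(m+1)^r$ of them. Fix one $k$-tail $g_0$. For
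any other, $gg_0^{-1}=g'^{-1}g_0'$, and this element $q$ lies in
$\wt W_{S_k'}$. The inversion set of $g$ is contained in that of $x$. So $g$ is
determined by the signs of the nonzero heights $\operatorname{ht}(qg_0\beta)$,
where $\beta$ ranges over the at most $m$ inversions of $x$. The functional
$\operatorname{ht}\circ\,q$ lies in the affine space
\[
\operatorname{ht}+\operatorname{span}\{t_c^\vee:c\in S_k'\},
\]
of dimension at most $r$. Since $m$ hyperplanes cut such a space into at most
$(m+1)^r$ regions, the claim follows.

\emph{Polynomials.} For $0\le k\le m$ put
\[
\nu_c^{(k)}=\sum_{l\in c\cap Z,\ l\le k}x_l,\qquad
\mu_c^{(k)}=t_c-\sum_d\wt a_{dc}\,\nu_d^{(k)} .
\]
If $k\in Z$ lies in the run $c$, then the relation for $x_k$ in the
Bott-Samelson algebra of $\wt\ii_Z$ is $x_k(x_k-\mu_c^{(k-1)})=0$. Let $\rho_k$
be the corresponding operator from the proof of Proposition \ref{pr:twist}. For
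$k$-tails $g$ of $x$ and $h$ of $y$, define
\[
G_k(g,h)=\Big[\prod_{\min d>k}t_d^{\,b_d}\Big]
\Big(\prod_{l\in Z,\ l>k}\rho_l\Big)\sum_{K,M}x_Kx_M .
\]
Here the $\rho_l$ are applied in decreasing order of $l$, and the sum is over
$K,M\subset Z\setminus[k]$ with $\wt\ii_K\in R(g)$ and $\wt\ii_M\in R(h)$. Then
$G_m(1,1)=1$, and $G_0(x,y)$ is the required coefficient.

We store $G_k(g,h)$ as a polynomial of degree at most $2m$ in the symbols
$\mu_c^{(k)},\nu_c^{(k)}$ with $c\in S_k'$. To pass from $k$ to $k-1$, let $c$
be the run of $k$ and do the following.
\begin{enumerate}
\item If $k\notin Z$, only the superscripts change. If $k\in Z$, substitute
\[
\mu_d^{(k)}=\mu_d^{(k-1)}-\wt a_{cd}x_k,\qquad
\nu_d^{(k)}=\nu_d^{(k-1)}+\delta_{cd}x_k .
\]
For each $\epsilon,\epsilon'\in\{0,1\}$, multiply by $x_k^{\epsilon+\epsilon'}$,
apply $\rho_k$, and add the result to the entry indexed by
$(\wt s_c^{\,\epsilon}g,\wt s_c^{\,\epsilon'}h)$. Do this only if neither
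length decreases.
\item Discard the entries that are not indexed by $(k-1)$-tails.
\item If $k=\min c$, substitute
\[
\nu_c^{(k-1)}=0,\qquad
\mu_c^{(k-1)}=t_c-\sum_{d\in S'_{k-1}}\wt a_{dc}\,\nu_d^{(k-1)},
\]
and extract the coefficient of $t_c^{\,b_c}$.
\end{enumerate}
The substitution in step (3) is valid because a run that starts before $k$ and
overlaps $c$ belongs to $S'_{k-1}$. The extraction is valid because neither the
remaining symbols nor the remaining operators $\rho_l$ involve $t_c$. After
these steps only the symbols indexed by $S'_{k-1}$ remain.

At any moment we hold $O((m+1)^{2r})$ polynomials of degree at most $2m$ in at
most $2r+2$ variables. Each step multiplies the sum of the absolute values of
all their coefficients by at most $(2m\max|a_{ij}|)^{O(m)}$. This gives both
bounds.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:counting}.}
The objects to be counted are the records of the following choices. Whenever a
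term has a positive integer coefficient $a$, choosing that term includes
choosing an integer in $\{1,\dots,a\}$, written in binary.
\begin{enumerate}
\item Choose $x\in L(u)$ and $y\in L(v)$. To record $x$ exactly once, give the
set $K$ obtained by scanning $\wt\ii$ from right to left and removing from $x$
each letter that is a right descent of what remains. By the lifting property
\cite{BjB}, this produces a reduced subword for $x$ whenever one exists. By
Lemma \ref{le:subwords}, $x\in L(u)$ if and only if $\ii_K\in R(u)$. Record $y$
in the same way.
\item Choose $\nn$. For each factor of $\prod_dT_d^{\,n_d}$, choose one term of
the expression in Lemma \ref{le:T}. There are at most $2m^2$ factors.
\item Apply the resulting monomial to $X_{\wt w}$ as in the proof of Theorem
\ref{th:formula}(b), always using the subword of $\wt\ii$ left by the previous
deletions. At each step choose one summand, and then choose one term from each
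of its linear factors. The outcome has the form
$\alpha^{\mathbf a}t^{\mathbf b}X_z$.
\item Require that $\alpha^{\mathbf a}$ be the input monomial and that
$\mathbf b\le\nn$ coordinatewise. Choose a positive integer not exceeding
$[t^{\nn-\mathbf b}]\,\wt p_{x,y}^{\,z}$.
\end{enumerate}
The coefficient in step (4) is nonnegative by Graham's theorem for $\wt A$. So,
by Theorem \ref{th:formula}, the number of records is the value of
$\mathsf{LR}$.

The recursion of Proposition \ref{pr:eta} has depth at most $2m$, and all roots
and coroots involved have polynomial bit size. Hence the records have
polynomial length, and steps (1)--(3) can be checked in polynomial time. Step
(4) is checked by Proposition \ref{pr:local}.

For hardness, let $Q$ be an $n\times n$ matrix with entries in $\{0,1\}$. Take
$I=\{1,\dots,n,1',\dots,n'\}$ and $a_{ij'}=a_{j'i}=-2Q_{ij}$, with all other
off-diagonal entries zero. Then $r(A)=1$. Let $u=s_{1'}\cdots s_{n'}$ and
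$w=s_1\cdots s_nu$. Setting all $\alpha_i=0$ in $\BB$, we have $x_i^2=0$ for
$i=1,\dots,n$, and
\[
\sigma_u^2=\prod_jx_{j'}\cdot\prod_j\Big(\sum_i2Q_{ij}x_i\Big).
\]
Therefore $p_{u,u}^w=2^n\operatorname{per}(Q)$, and computing this permanent is
$\sP$-hard \cite{Va}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{th:transfer}.}
Steps (1)--(3) above take polynomial time for every $A$. The coefficient in
step (4) is a product over the connected components of $\wt A$. If
$\mathsf{LR}$ is in $\sP$ for these components, replace step (4) by the choice
of a witness for each factor. Parts (a) and (b) follow, since $\wt A$ has no
thick pairs and is symmetric whenever $A$ is.

For (c), fix a block $J$, and cut $\ii$ at the positions whose letters are
thick partners of the elements of $J$. Each run with letter in $J$ lies in one
of the resulting segments, and each segment contains at most one run of each
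letter of $J$. Overlapping runs with letters in $J$ lie in the same segment.
Hence the runs of a component $C$ of $\wt A$ have distinct letters in one
block.

Two runs of $C$ may fail to overlap although their letters form a thin pair. To
handle this, modify the construction. Put $\wt a_{cd}=a_{i(c),i(d)}$ whenever
$c$ and $d$ have letters in the same block and lie in the same segment, and
$\wt a_{cd}=0$ otherwise. Omit the pairs of the first kind from the sum
defining $\tau_d$. Now $\wt A$ is a direct sum of principal submatrices of
blocks. We check that Theorem \ref{th:formula} still holds.

The entries for overlapping runs have not changed, so the proof of Lemma
\ref{le:subwords} applies. We still have $\varphi(\wt\lambda_l)=\lambda_l$, and
$T_d$ still involves only variables earlier than $t_d$, so Proposition
\ref{pr:twist} applies. In Lemma \ref{le:T}, the omitted terms come from pairs
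of distinct letters in one block. Such pairs are never thick, since no index is
its own thick partner. So the two inequalities in that proof are unaffected.
Proposition \ref{pr:eta} holds for any Cartan matrix. The first paragraph now
gives (c). \qed

\section{Examples}

\subsection{Type $\widehat{SL}_2$}
Let $a_{12}=a_{21}=-2$ and $\ii=(1,2,1)$. The three positions are the runs, and
$\wt W=(\ZZ/2)^3$. We have
\[
T_1=\alpha_1,\qquad T_2=\alpha_2+2\sigma_1,\qquad
T_3=\alpha_1+\alpha_2+\eta_2 .
\]
For $u=s_1$ and $v=s_2s_1$ we get $L(u)=\{\wt s_1,\wt s_3\}$ and
$L(v)=\{\wt s_2\wt s_3\}$. The first lift of $u$ contributes $1$, with
$\nn=(0,0,0)$. The second contributes $2$, with $\nn=(0,1,1)$. So
$p_{u,v}^w=3$.

\subsection{A hyperbolic group with a braid relation}
Let
\[
A=\begin{pmatrix}2&-1&-2\\-1&2&0\\-2&0&2\end{pmatrix},\qquad
\ii=(1,2,3,1,2).
\]
The runs are $\{1\}$, $\{2,5\}$, $\{3\}$, $\{4\}$, which we label by their first
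positions. The matrix $\wt A$ has type $A_1\times A_1\times A_2$, with the
$A_2$ on the runs $2$ and $4$. We have
\[
T_1=\alpha_1,\quad T_2=\alpha_2+\sigma_1,\quad T_3=\alpha_3+2\sigma_1,\quad
T_4=\alpha_1+\alpha_3+\eta_3 .
\]
Take $u=s_1s_2s_1$ and $v=s_1s_2$. The coefficient $p_{u,v}^w$ is an integer,
so we may set all $\alpha_i=0$. The table lists the lifts, the coefficient of
the longest element in the $A_2$ factor, and the contribution to
\eqref{eq:formula}.
\[
\begin{array}{|c|c|c|c|}\hline
x&y&A_2\text{ coefficient}&\text{contribution}\\ \hline
\wt s_1\wt s_2\wt s_4&\wt s_1\wt s_2&1&0\\
\wt s_1\wt s_2\wt s_4&\wt s_4\wt s_2&t_2+t_4&2\\
\wt s_2\wt s_4\wt s_2&\wt s_1\wt s_2&t_2+t_4&2\\
\wt s_2\wt s_4\wt s_2&\wt s_4\wt s_2&t_2t_4+t_4^2&2\\ \hline
\end{array}
\]
Thus $p_{u,v}^w=6$. A direct computation in $\BB$ gives the last row as $8-6$.

\subsection{Families of unbounded rank}
Let $\Gamma$ be any graph with no clique on $r+1$ vertices. Put $a_{ij}=-1$ on
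its edges, and choose arbitrary entries $a_{ij}\le-2$ for all other $i\ne j$.
Then $r(A)\le r$. So Theorem \ref{th:counting} gives a single $\sP$ rule for
all triangle-free graphs $\Gamma$ and all planar graphs $\Gamma$.

Bounded local rank is also typical when small entries are rare. Suppose that
$|I|=n$ and that each pair fails to be thick independently, with probability at
most $n^{-\delta}$ for a fixed $\delta>0$. The expected number of
$(r+1)$-element sets without a thick pair is at most
$n^{(r+1)(1-\delta r/2)}$. Hence, for any integer $r>2/\delta$, one has
$r(A)\le r$ with probability tending to $1$. Such matrices may have on the
order of $n^{2-\delta}$ entries equal to $0$ or $-1$.

\end{document}
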